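\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{inftheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\bone}{\mathbf{1}}

\title{Optimal Liquidity Provision When Traders' Demand Curves Cross}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milionis, Moallemi, and Roughgarden showed that the profit-maximizing automated market maker (AMM) for one risky asset is a bid-ask spread. Their traders are risk-neutral, have a common known size, and differ only in a price estimate. We determine the optimal deterministic AMM when traders also differ privately in size or risk aversion. Our main theorem requires only that any two traders' demand curves cross at most once. The distribution of traders and the market maker's update rule are arbitrary. We show that every menu of trades has a triangulation along which expected profit splits into three-trade terms, which take the place of virtual values. This yields a recursion that finds an exactly optimal menu out of $N$ admissible trades in $O(N^3\log N)$ steps, and approximation schemes for unrestricted prices. For private sizes we solve the problem with continuous prices and quantities; with a single size, the solution is the bid-ask theorem. The algorithmic result is tight in two respects. With unrestricted prices, exact optimization is NP-hard even for linear demand curves. If demand curves may cross twice, it is NP-hard even on a price grid of polynomial size.
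\end{abstract}

\section{Introduction}

\subsection{Market Makers and Their Traders}

An automated market maker (AMM) exchanges a risky asset for a num\'eraire on terms fixed in advance by a liquidity provider. Milionis, Moallemi, and Roughgarden~\cite{MMR} treated the choice of these terms as an auction design problem. Their market maker values the asset at $p_0$. A trader arrives with a private price estimate $\hat p$, drawn from a distribution with CDF $F$ and density $f$, and will buy or sell up to one unit. Having learned $\hat p$, the market maker revalues the asset at $\pi(p_0,\hat p)$. This \emph{update rule} models adverse selection. Their main theorem says that the optimal incentive-compatible AMM is a bid-ask spread. The ask is a root of the virtual value
\begin{equation}\label{eq:phi}
\phi_u(s)=s-\frac{1-F(s)}{f(s)}-\pi(p_0,s),
\end{equation}
and the bid is a root of its mirror image.

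Like Myerson's theory~\cite{Myerson}, this theorem needs traders who can be ranked on a line: whoever values one unit more values every unit more. In other words, traders' demand curves never cross. But a retail trader may pay a high premium for a few units, while a fund pays a low premium for many. Their demand curves cross, and the market maker cannot tell which of them it is facing. Size may also carry information about the asset, so the update rule should be allowed to depend on it.

This paper finds the optimal AMM in such markets. As in~\cite{MMR}, AMMs are deterministic.

\subsection{Two Trade Sizes, and an Overview of the Results}

As a warm-up, suppose that there is no adverse selection and that traders have size one or two. The premium $\hat p-p_0$ is uniform on $[-2,2]$ for small traders and on $[-1,1]$ for large ones. If size were public, the optimal half-spreads would be $1$ and $1/2$. The market maker can obtain both without seeing size: it offers to trade one or two units at $p_0$ per unit, for a flat fee of $1$. This menu is therefore optimal. It sells the second unit more cheaply than the first, which none of the incentive-compatible AMMs of~\cite{MMR} does. With $k$ sizes, forbidding such discounts can cost a factor arbitrarily close to $k$ (Section~\ref{sec:size}).

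Discounts are what make the general problem hard. A trader may skip over intermediate quantities, so units cannot be priced one at a time, and which incentive constraints bind depends on the prices themselves.

To see the structure that remains, let the trader bear a private risk cost $\gamma x^2/2$ for a trade of $x$ units. Take three trades on the menu. The middle one beats the other two, for some price estimate, exactly when $\gamma$ exceeds a critical value. Thus, as $\gamma$ grows, trades come into use one after another and never drop out. Each new trade enters between two neighbors and takes customers only from them. The resulting triples triangulate the menu. We show that this picture holds far beyond quadratic costs.

\begin{inftheorem}
Suppose that any two traders' demand curves cross at most once. Then every menu has an ordered triangulation. Its expected profit is the profit of its two extreme trades plus one term for each triangle, and that term depends only on the triangle's three trades.
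\end{inftheorem}

\begin{inftheorem}
Under the same condition, for every distribution of traders and every update rule, the optimal menu out of $N$ admissible trades is given by an explicit recursion that takes $O(N^3\log N)$ steps.
\end{inftheorem}

The formal statements are Theorems~\ref{thm:decomp} and~\ref{thm:opt}. The admissible trades may be, for example, all those allowed by a lot size and a tick size. Section~\ref{sec:approx} removes the grid at an arbitrarily small loss. Section~\ref{sec:size} solves the case of private sizes with no grid, shows that a no-trade gap survives, and recovers the theorem of~\cite{MMR}. Section~\ref{sec:hard} shows that, unless $\mathrm{P}=\mathrm{NP}$, an exact polynomial-time algorithm can neither dispense with the grid nor allow a second crossing.

\subsection{Related Work}

\paragraph{AMMs and market microstructure.}
The closest work is~\cite{MMR}, whose objective we use. Curry, Fan, and Parkes~\cite{CFP} extend it to several assets. They prove a transport duality and solve a family of two-asset uniform instances, keeping risk neutrality and a known size. Glosten~\cite{Glosten} and Biais, Martimort, and Rochet~\cite{BMR} allow risk-averse traders. In those models risk aversion is public and private information reduces to one number, so demand curves do not cross.

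\paragraph{Nonlinear pricing with two-dimensional types.}
Laffont, Maskin, and Rochet~\cite{LMR} introduced the pricing of one good for linear demand curves with private slope and intercept, and solved a uniform example. Later analyses use first-order conditions or optimal control under further assumptions~\cite{MM,DS}. The demand-profile method~\cite{Wilson} prices each unit separately, and is valid only if buyers do not skip units at the resulting tariff; see~\cite{RS}. Theorem~\ref{thm:opt} covers the preferences of~\cite{LMR} for every distribution. We know of no earlier polynomial-time algorithm in that generality.

\paragraph{Auctions with private demands.}
Iyengar and Kumar~\cite{IK} and Malakhov and Vohra~\cite{MV} find optimal auctions with private capacities under monotonicity conditions on virtual values. Devanur, Haghpanah, and Psomas~\cite{DHP} study the values $v\min(x,d)$. Under decreasing marginal revenue, they show that a deterministic mechanism is optimal and can be computed efficiently. We treat one trader at a time, and optimize over deterministic mechanisms without any such condition. The FedEx problem~\cite{FGKK} is another two-parameter problem solved for all distributions, in that case over randomized mechanisms.

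\paragraph{Techniques.}
Dynamic programming over triangulations of a polygon is classical~\cite{Klincsek}. The recursion of Section~\ref{sec:size}, which splits at the lowest threshold, resembles that of Besbes and Lobel~\cite{BL} for intertemporal pricing. Theorem~\ref{thm:decomp} is akin to the short inclusion-exclusion formulas obtained from Delaunay complexes~\cite{NW}. Lemma~\ref{lem:family} is in the spirit of extending a pseudoline arrangement to a topological plane~\cite{GPWZ}. The price rounding in Proposition~\ref{prop:fptas} is standard; see~\cite{CHK}. Our two reductions borrow, respectively, the idea behind the hardness of highway pricing~\cite{BK} and the neighborliness of cyclic polytopes~\cite{Gale}. We prove everything that we use from these ideas.

\section{Automated market makers}\label{sec:amm}

We measure prices relative to the market maker's prior estimate, and payments net of $p_0$ per unit. Thus $p_0=0$, and a trader's estimate is $v=\hat p-p_0$.

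An \textbf{offer} is a pair $a=(x_a,y_a)$: the trader receives $x_a$ units of the risky asset and pays $y_a$. Either number may be negative. A trader of private type $t$ gets utility $U_t(x_a)-y_a$, where $U_t(0)=0$. In~\cite{MMR}, $U_t(x)=vx$ on $[-1,1]$.

An AMM assigns an offer to each reported type. It is \emph{incentive compatible} (IC) if truthful reporting is optimal and gives nonnegative utility. As in~\cite{MMR}, a trader who receives nothing pays nothing.

A \textbf{menu} is a set of offers with distinct quantities that contains the null offer $(0,0)$. The range of an IC AMM, with the null offer added, is a menu from which each type receives a best offer. Conversely, letting the trader choose from a finite menu defines an IC AMM. We therefore optimize over menus.

Traders rank offers by utility and break ties toward the larger quantity. (When $U_t(x)=vx-C(x,\gamma)$ and $v$ is atomless given $\gamma$, ties have probability zero.) We write $\ch_t(S)$ for the offer that type $t$ ranks first in a finite set $S$. For offers, $a<b$ means $x_a<x_b$.

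\section{Optimal liquidity provision via triangulations}\label{sec:main}

\subsection{The Bayesian model}

Fix a finite set $\calO$ of $N$ admissible offers. It contains the null offer and no other offer of quantity zero. Let $x_0<\dots<x_K$ be the quantities that occur in $\calO$. The \textbf{demand curve} of type $t$ is its sequence of marginal values,
\[
m_t(k)=\frac{U_t(x_k)-U_t(x_{k-1})}{x_k-x_{k-1}},\qquad k=1,\dots,K.
\]

\begin{assumption}[At most one crossing]\label{ass:cross}
The types can be linearly ordered so that, whenever $s\succ t$ and $k<K$,
\[
m_s(k)\le m_t(k)\quad\Longrightarrow\quad m_s(k+1)\le m_t(k+1).
\]
\end{assumption}

\paragraph{Discussion of Assumption~\ref{ass:cross}.}
The assumption holds if, for every two types, the sign of $m_s(k)-m_t(k)$ is monotone in $k$. Indeed, order the types lexicographically by $(m_t(1),-m_t(K))$. For $s\succ t$ the sign is then nonincreasing. The assumption also holds in the following cases, whatever $\calO$ is.
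\begin{itemize}
\item \emph{Private trading costs:} $U(x)=vx-C(x,\gamma)$, where $C(\cdot,\gamma')-C(\cdot,\gamma)$ is convex for $\gamma'>\gamma$. Order the types by $\gamma$. The leading example is private risk aversion, $C=\gamma x^2/2$.
\item \emph{Satiated buyers:} $U(x)=v\min(x,d)$ with $v,x\ge0$. Order the types by $-d$.
\end{itemize}

Types are drawn from an arbitrary distribution $\calD$, with $U_t(x)$ measurable in $t$. When type $t$ takes offer $a$, the market maker earns
\[
\Pi_t(a)=y_a-\pi(t)\,x_a ,
\]
where the update rule $\pi$ is any integrable function of the whole type. The goal is to maximize $\E[\Pi_t(\ch_t(M))]$ over menus $M\subseteq\calO$.

Theorems~\ref{thm:decomp} and~\ref{thm:opt} use only that $\Pi_t(a)$ is integrable for each $a$. So $\Pi$ may also include inventory costs, or the continuation value of a non-myopic market maker as a function of the report and the trade.

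\subsection{Expected profit as a sum over triangles}

We first show that every population satisfying Assumption~\ref{ass:cross} behaves like part of a two-parameter family.

\begin{lemma}\label{lem:family}
Under Assumption~\ref{ass:cross}, there is a family of traders indexed by $(v,\gamma)\in\R^2$ with the following properties.
\begin{enumerate}
\item[(a)] Every type ranks $\calO$ exactly as some member of the family does.
\item[(b)] For all offers $a<b$ and every $\gamma$, there is a threshold $\tau_\gamma(a,b)$ such that $(v,\gamma)$ ranks $b$ above $a$ if and only if $v\ge\tau_\gamma(a,b)$.
\item[(c)] For all offers $a<c<b$ there is a number $\beta(a,c,b)$ such that each of
\[
\tau_\gamma(c,b)-\tau_\gamma(a,c),\qquad
\tau_\gamma(a,b)-\tau_\gamma(a,c),\qquad
\tau_\gamma(c,b)-\tau_\gamma(a,b)
\]
has the same sign as $\gamma-\beta(a,c,b)$.
\end{enumerate}
For finitely many types and rational data, $\beta$ is computable in polynomial time.
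\end{lemma}

For $U=vx-\gamma x^2/2$ one can use the given parameters, letting $\gamma$ range over $\R$. Then
\[
\tau_\gamma(a,b)=\frac{y_b-y_a}{x_b-x_a}+\gamma\,\frac{x_a+x_b}{2},
\]
and $-\beta(a,c,b)$ is the second derivative of the parabola through the three offers.

\begin{proof}
\emph{Construction.} There are finitely many rankings of $\calO$. Keep one type for each ranking that occurs, and number these types $1,\dots,n$ in increasing order under $\succ$. Add $\delta(n+1-t)$ to every $m_t(k)$. For small $\delta>0$ this changes no ranking, because ties already go to the larger quantity. For $s>t$, it keeps the positive differences $m_s(k)-m_t(k)$ positive and makes the others negative. So now, for $s>t$ and $k<K$,
\begin{equation}\label{eq:strict}
m_s(k)>m_t(k)\qquad\text{or}\qquad m_s(k+1)<m_t(k+1).
\end{equation}
For $0<\epsilon<1$, let $\kappa(r)=\min\{\epsilon r,\,r/\epsilon\}$ and
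\[
g_k(z,\gamma)=\max_{1\le s\le n}\big\{m_s(k+1)+\kappa(z-m_s(k))+\kappa(s-\gamma)\big\}.
\]
This function is continuous, strictly increasing in $z$, strictly decreasing in $\gamma$, and onto $\R$ in each variable.

Evaluate it at $(z,\gamma)=(m_t(k),t)$ and let $\epsilon\to0$. The term $s=t$ equals $m_t(k+1)$. The terms with $s<t$ or $m_s(k)>m_t(k)$ tend to $-\infty$. Each remaining term tends to $m_s(k+1)$, which is below $m_t(k+1)$ by~\eqref{eq:strict}. We can therefore fix $\epsilon$ so that $g_k(m_t(k),t)=m_t(k+1)$ for all $t$ and $k$.

Let trader $(v,\gamma)$ have the demand curve
\[
m(1)=v,\qquad m(k+1)=g_k(m(k),\gamma).
\]
Trader $(m_t(1),t)$ has the curve $m_t$, which proves (a). Each $m(k)$ is continuous in $(v,\gamma)$ and is an increasing bijection of $\R$ as a function of $v$. The same is then true of the utility difference between $b$ and $a$, for $a<b$. Its root $\tau_\gamma(a,b)$ satisfies (b) and is continuous in $\gamma$.

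\emph{Proof of (c).} The utility difference for $(a,b)$ is the sum of those for $(a,c)$ and $(c,b)$. So $\tau_\gamma(a,b)$ lies between $\tau_\gamma(a,c)$ and $\tau_\gamma(c,b)$, strictly if these differ. Hence the three differences in (c) share a sign. Denote the first by $\Delta(\gamma)$.

Let $\sigma=(y_c-y_a)/(x_c-x_a)$ and $\sigma'=(y_b-y_c)/(x_b-x_c)$. Let $m^\gamma$ be the demand curve of trader $(\tau_\gamma(a,c),\gamma)$. Its length-weighted average between $x_a$ and $x_c$ is $\sigma$. The sign of $\Delta(\gamma)$ is that of $\sigma'$ minus its average between $x_c$ and $x_b$.

Some step $k$ between $x_a$ and $x_c$ has $m^\gamma(k)\le\sigma$. For large $\gamma$ we have $g_l(\sigma,\gamma)<\min(\sigma,\sigma')$ for every $l$. By induction, all later values of $m^\gamma$ are then below $\min(\sigma,\sigma')$, so $\Delta(\gamma)>0$. Symmetrically, $\Delta(\gamma)<0$ for very negative $\gamma$. Thus $\Delta$ has a root $\beta$.

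Let $\gamma>\beta$. The curves $m^\gamma$ and $m^\beta$ have the same average between $x_a$ and $x_c$, so $m^\gamma(k)\le m^\beta(k)$ at some step there. By the monotonicity of the maps $g_l$, we get $m^\gamma<m^\beta$ at every later step. Hence $\Delta(\gamma)>0$. The case $\gamma<\beta$ is symmetric.

\emph{Computation.} The numbers $\delta$ and $\epsilon$ can be chosen with polynomially many bits. Each $m(k)$ is then piecewise affine in $(v,\gamma)$, and each piece is described by rational coefficients of polynomial size. Exactly one trader is indifferent among $a,c,b$. That trader is thus the unique solution of a linear system with such coefficients, so $\beta$ is a rational of polynomial size. The same holds for $\tau_\gamma$ at rational $\gamma$. Bisection followed by rational reconstruction finds $\tau_\gamma$ exactly, and hence the sign of $\Delta(\gamma)$. A second bisection finds $\beta$.
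\end{proof}

\begin{definition}
Let $S$ be a finite set of offers with distinct quantities, with least offer $a$ and greatest offer $b$. If $|S|\le2$, its only \emph{triangulation} is empty. Otherwise a triangulation consists of a root triangle $(a,c,b)$ with $c\in S$ and $a<c<b$, a triangulation of the offers from $a$ to $c$, and a triangulation of the offers from $c$ to $b$. The roots of these two, when they exist, are the \emph{children} of $(a,c,b)$. A triangulation is \emph{ordered} if $\beta(\text{child})\ge\beta(\text{parent})$ throughout.
\end{definition}

The \textbf{virtual value of a triangle} is the gain from adding its middle offer to its two outer offers:
\[
\Phi(a,c,b)=\E\big[\Pi_t(\ch_t\{a,c,b\})-\Pi_t(\ch_t\{a,b\})\big].
\]
It does not depend on the rest of the menu.

\begin{theorem}[Profit decomposition]\label{thm:decomp}
Under Assumption~\ref{ass:cross}, every menu $M\subseteq\calO$ has an ordered triangulation. If $T$ is any ordered triangulation of $M$, and $\ell,r$ are the least and greatest offers of $M$, then
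\begin{equation}\label{eq:decomp}
\E[\Pi_t(\ch_t(M))]=\E[\Pi_t(\ch_t\{\ell,r\})]+\sum_{(a,c,b)\in T}\Phi(a,c,b).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Existence.} Starting from $(a,b)=(\ell,r)$, choose the offer $c\in M$ between $a$ and $b$ that minimizes $\beta(a,c,b)$, and recurse on both sides. Let $\gamma$ be this minimum. By Lemma~\ref{lem:family}(c),
\[
\tau_\gamma(a,c)=\tau_\gamma(a,b)=\tau_\gamma(c,b).
\]
Let $e\in M$ lie between $a$ and $c$. Since $\beta(a,e,b)\ge\gamma$, we have $\tau_\gamma(a,e)\ge\tau_\gamma(a,b)=\tau_\gamma(a,c)$, and so $\beta(a,e,c)\ge\gamma$. If instead $e$ lies between $c$ and $b$, then $\tau_\gamma(e,b)\le\tau_\gamma(a,b)=\tau_\gamma(c,b)$, and so $\beta(c,e,b)\ge\gamma$. The triangulation is therefore ordered.

\emph{The identity.} Call a set of offers $o_1<\dots<o_q$ \emph{sorted at $\gamma$} if the thresholds $\tau_\gamma(o_i,o_{i+1})$ are nondecreasing in $i$. In that case trader $(v,\gamma)$ chooses $o_i$ exactly when
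\begin{equation}\label{eq:interval}
\tau_\gamma(o_{i-1},o_i)\le v<\tau_\gamma(o_i,o_{i+1}),
\end{equation}
where missing bounds are infinite. By Lemma~\ref{lem:family}(c), a set is sorted at $\gamma$ if and only if $\beta\le\gamma$ for every three consecutive offers. So a set that is sorted at $\gamma$ is sorted at every larger value.

List the triangles of $T$ by nondecreasing $\beta$, with parents before children. This is possible because $T$ is ordered. Start from $\{\ell,r\}$ and insert the middle offers in this order. When the turn of $(a,c,b)$ comes, $a$ and $b$ are neighbors in the current set $S$.

We claim that both $S$ and $S\cup\{c\}$ are sorted at $\beta=\beta(a,c,b)$. For $S$ this is trivial at the first step. At later steps it follows from the claim for the previous step, whose $\beta$ is no larger. Inserting $c$ replaces the threshold $\tau_\beta(a,b)$ by two thresholds equal to it, so $S\cup\{c\}$ is sorted at $\beta$ as well.

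Next we show that, for every type $t$,
\begin{equation}\label{eq:step}
\Pi_t(\ch_t(S\cup\{c\}))-\Pi_t(\ch_t(S))=\Pi_t(\ch_t\{a,c,b\})-\Pi_t(\ch_t\{a,b\}).
\end{equation}
If $t$ does not choose $c$ from $\{a,c,b\}$, both sides are zero. Otherwise let $(v,\gamma)$ have the same ranking as $t$. Then $\tau_\gamma(a,c)\le v<\tau_\gamma(c,b)$, so $\gamma>\beta$, and both sets are sorted at $\gamma$. In particular, all consecutive thresholds to the left of $a$ are at most $v$, and all those to the right of $b$ exceed $v$. By~\eqref{eq:interval}, type $t$ chooses $c$ from $S\cup\{c\}$, and chooses $a$ or $b$ from $S$. This proves~\eqref{eq:step}. Summing over the insertions and taking expectations gives~\eqref{eq:decomp}.
\end{proof}

To relate $\Phi$ to~\eqref{eq:phi}, take $U=vx-\gamma x^2/2$. Suppose that, given $\gamma$, the estimate $v$ has a finite mean and a positive density on $\R$. Let $\phi_u(\cdot\mid\gamma)$ be the virtual value of this conditional law. At $\tau=\tau_\gamma(a,b)$ we have $y_b-y_a=\tau(x_b-x_a)-\gamma(x_b^2-x_a^2)/2$, and
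\[
\E[(\tau-\pi)\bone_{v\ge\tau}\mid\gamma]=\E[\phi_u(v\mid\gamma)\bone_{v\ge\tau}\mid\gamma].
\]
Apply this to the three sides of a triangle. It shows that $\Phi(a,c,b)$ is the expected gain in the virtual welfare $x\,\phi_u(v\mid\gamma)-\gamma x^2/2$ from the traders who switch to $c$.

\subsection{Derivation of the optimal AMM}

Both parts of Theorem~\ref{thm:decomp} are needed. The first says that ordered triangulations reach every menu. The second says that a comparison between each parent and child accounts for all incentive constraints, including those between distant offers.

For offers $a<b$ in $\calO$ and $z\in\R\cup\{-\infty\}$, define
\begin{equation}\label{eq:bellman}
V(a,b,z)=\max\Big\{V_0(a,b),\ \max_{\substack{c\in\calO,\ a<c<b\\ \beta:=\beta(a,c,b)\ge z}}\big[\Phi(a,c,b)+V(a,c,\beta)+V(c,b,\beta)\big]\Big\}.
\end{equation}
Here $V_0(a,b)=-\infty$ if $x_a<0<x_b$, and $V_0(a,b)=0$ otherwise. An empty maximum is $-\infty$, and we set $V(a,a,z)=0$.

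\begin{theorem}[The optimal AMM]\label{thm:opt}
Under Assumption~\ref{ass:cross}, for every distribution $\calD$ and every update rule, the maximum expected profit over menus in $\calO$ is
\begin{equation}\label{eq:opt}
\max_{\substack{\ell,r\in\calO\\ x_\ell\le0\le x_r}}\Big\{\E[\Pi_t(\ch_t\{\ell,r\})]+V(\ell,r,-\infty)\Big\}.
\end{equation}
An optimal menu consists of a maximizing pair $\ell,r$ and the offers $c$ selected when~\eqref{eq:bellman} is unrolled. Given $\beta$, $\Phi$, and the two-offer profits, it is found with $O(N^3\log N)$ additions and comparisons. For finitely many types and rational data, the whole computation takes time polynomial in $N$ and the input length.
\end{theorem}

\begin{proof}
Consider the sets of offers in $\calO$ that have distinct quantities, have extremes $a$ and $b$, and contain the null offer if $x_a<0<x_b$. We claim that $V(a,b,z)$ is the maximum of $\sum_T\Phi$ over all ordered triangulations $T$ of such sets in which every triangle has $\beta\ge z$.

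We use induction on the number of quantities between $x_a$ and $x_b$. The empty triangulation is allowed exactly when $V_0(a,b)=0$. Any other consists of a root $(a,c,b)$ with $\beta(a,c,b)\ge z$ and two ordered triangulations whose triangles all have $\beta\ge\beta(a,c,b)$. These two can be chosen independently. If the null offer is required and is not $c$, it is required in exactly the part whose endpoints straddle zero. This gives~\eqref{eq:bellman} and proves the claim. Theorem~\ref{thm:decomp} now gives~\eqref{eq:opt} and the optimality of the menu.

For the running time, process the pairs $(a,b)$ by increasing $x_b-x_a$. For each pair, sort the offers $c$ by $\beta(a,c,b)$ and store the suffix maxima of the bracket in~\eqref{eq:bellman}. Any value $V(a,b,z)$ is then available by binary search, so each pair costs $O(N\log N)$. With finitely many types, the expectations are finite sums, and Lemma~\ref{lem:family} supplies $\beta$.
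\end{proof}

\subsection{Unrestricted prices and quantities}\label{sec:approx}

In this subsection $\OPT$ is the supremum of expected profit when payments are arbitrary real numbers. For pure noise trading we obtain a fully polynomial approximation scheme.

\begin{proposition}\label{prop:fptas}
Suppose that there are finitely many quantities and types, with rational data, that Assumption~\ref{ass:cross} holds, and that $\pi\equiv0$. For rational $0<\epsilon<1/3$, a menu with profit at least $(1-3\epsilon)\OPT$ can be found in time polynomial in $1/\epsilon$ and the input length.
\end{proposition}

\begin{proof}
Let $\bar U=\max_{t,x}U_t(x)$, which we may assume is positive. Let $\rho>0$ be the least probability of a type. A single offer priced just below $\bar U$ shows that $\OPT\ge\rho\bar U$.

Take any menu, and delete the non-null offers priced outside $[\epsilon\rho\bar U,\bar U]$. A trader whose choice is deleted paid less than $\epsilon\OPT$ and now pays at least zero. So the loss is at most $\epsilon\OPT$.

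Next, replace each positive price $y$ by $(1-\epsilon)y$, rounded down to $\bar U$ times a power of $1-\epsilon^2$. The discount lies between $\epsilon y$ and $(\epsilon+\epsilon^2)y$. A trader switches only to an offer whose discount is at least as large. So a trader who paid $y$ now takes an offer whose old price was at least $y/(1+\epsilon)$, and pays at least
\[
\frac{1-\epsilon-\epsilon^2}{1+\epsilon}\,y\ge(1-2\epsilon)y .
\]
All new prices lie in a fixed set of size $O(\epsilon^{-2}\log(1/(\epsilon\rho)))$. Apply Theorem~\ref{thm:opt} to the offers with these prices.
\end{proof}

With adverse selection, a small change in prices can move a trader to a far less profitable offer. A bounded density makes this rare.

\begin{proposition}\label{prop:grid}
Let quantities range over $[-1,1]$, and let $U=vx-C(x,\gamma)$ be a family of private trading costs. Suppose that $|v|,|\pi|\le L$, that $C$ is $L$-Lipschitz in $x$, and that the density of $v$ given $\gamma$ is at most $B$. Let $1/\epsilon$ and $L$ be positive integers. Let $\calO$ consist of the null offer and the points of $(\epsilon\mathbb Z)^2$ with $0<|x|\le1$ and $|y|\le5L$. Then the menu of Theorem~\ref{thm:opt} earns at least $\OPT-O(L(L+B)\sqrt\epsilon)$.
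\end{proposition}

\begin{proof}
Take any IC AMM, with allocation $x(v,\gamma)$. For $v\in\R$, let $u(v,\gamma)$ be the supremum of utility over its menu. Its profit from a trader is
\begin{equation}\label{eq:profit}
(v-\pi)x-C(x,\gamma)-u .
\end{equation}
Offers priced above $2L$ are never taken, so we drop them. If some price is below $-5L$, then $u>3L$ for every trader, and the AMM loses money. So assume that all prices lie in $[-5L,2L]$.

Move each non-null offer to a non-null offer of $\calO$ within $\epsilon$ in both coordinates, and keep the cheapest offer for each quantity. Let $\tilde x$ and $\tilde u$ be the new allocation and utility. For $|v|\le L+1$ we have $|u-\tilde u|\le\eta:=(2L+2)\epsilon$.

Fix $\gamma$. Both utilities are convex in $v$, with subgradients $x$ and $\tilde x$. Let $u'\in[-1,1]$ be the right derivative of $u$. Comparing difference quotients with step $h\in(0,1]$ gives
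\[
u'(v-h)-2\eta/h\le\tilde x(v)\le u'(v+h)+2\eta/h .
\]
Also $u'(v-h)\le x(v)\le u'(v+h)$, and $\int_\R[u'(v+h)-u'(v-h)]\,dv\le4h$. Hence $\E|x-\tilde x|\le4Bh+2\eta/h$. By~\eqref{eq:profit}, expected profit changes by at most $3L\,\E|x-\tilde x|+\eta$. Take $h=\sqrt\epsilon$.
\end{proof}

\section{An important special case: private trade sizes}\label{sec:size}

We now return to the risk-neutral traders of~\cite{MMR} and make only their size private. No grid is needed here.

With probability $w_j>0$ the trader has size $d_j$, where $0=d_0<d_1<\dots<d_k$. Such a trader can take only offers with $|x|\le d_j$, and gets utility $vx-y$. Given the size $d_j$, the estimate $v$ has CDF $F_j$ and a continuous positive density $f_j$ on $[\underline v,\bar v]$, where $\underline v<0<\bar v$. The updated value $\pi_j(v)$ is measurable and lies between $0$ and $v$. Nothing relates the distributions or update rules of different sizes. Define
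\[
\phi_j(v)=v-\frac{1-F_j(v)}{f_j(v)}-\pi_j(v),\qquad R_j(\theta)=w_j\int_\theta^{\bar v}\phi_j(v)f_j(v)\,dv .
\]
Let $q_i=d_{\lfloor i/2\rfloor}$ for $0\le i\le2k$. The even index $2j$ stands for the quantity $d_j$. The odd index $2j-1$ stands for a quantity just above $d_{j-1}$, which smaller traders cannot take. For integers $0\le a<b\le2k+1$ and $p\in[0,\bar v]$, set $H(a,a+1,p)=0$, and otherwise
\begin{equation}\label{eq:H}
H(a,b,p)=\max_{\substack{a<c<b\\ p\le\theta\le\bar v}}\Big\{(q_c-q_a)\sum_{j:\,c\le2j<b}R_j(\theta)+H(a,c,\theta)+H(c,b,\theta)\Big\}.
\end{equation}

\begin{theorem}\label{thm:size}
The supremum of expected profit over all IC AMMs is $H(0,2k+1,0)$ plus the same quantity for the reflected market, in which $v$ and $\pi$ change sign. Let $\theta_1,\dots,\theta_{2k}$ be the thresholds obtained by unrolling~\eqref{eq:H}. The supremum is approached by menus under which the allocation of a trader with estimate $v>0$ and size $d_j$ converges to
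\begin{equation}\label{eq:alloc}
x_j^\star(v)=\max\big(\{0\}\cup\{q_i: 1\le i\le2j,\ \theta_i\le v\}\big),
\end{equation}
and symmetrically for $v<0$. The thresholds can be chosen strictly positive, so there is a no-trade gap around $p_0$ common to all sizes.
\end{theorem}

\begin{proof}
\emph{Finite menus suffice.} Given an IC AMM, take increasing finite submenus whose union is dense in the set of offers available to each size. For each size, the utilities converge to the original utility. They are convex in $v$, so their derivatives, which are the allocations, converge almost everywhere. Profits converge by bounded convergence.

\emph{The two sides separate.} The profit from a trader with allocation $x$ and utility $u$ is $(v-\pi_j(v))x-u$. Suppose that a trader with $v>0$ takes an offer with $x<0$. Barring that trader from all such offers weakly raises the first term and weakly lowers $u$. The case $v<0$ is symmetric. So profit is at most the sum of two one-sided optima, one with $v,x\ge0$ and one with $v,x\le0$. The one-sided menus below have nonnegative prices. When they are combined, no trader with $v\ne0$ uses the wrong side, so the bound is tight.

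\emph{Thresholds.} Consider offers $(x_i,y_i)$ with $0<x_1<x_2<\cdots\le d_k$. The line $vx_i-y_i$ is steeper than every piece of $\max\{0,\max_{l<i}(vx_l-y_l)\}$, so it overtakes that function at a unique point $\theta_i$. Choosing $y_1,y_2,\dots$ in turn realizes any vector of thresholds. A trader of size $d_j$ receives $x_j(v)$, the largest $x_i\le d_j$ with $\theta_i\le v$, or zero if there is none. The trader's utility is $u_j(v)=u_j(0)+\int_0^vx_j(s)\,ds$. By Fubini's theorem, the one-sided profit is
\begin{equation}\label{eq:vw}
\sum_jw_j\int_0^{\bar v}x_j(v)\phi_j(v)f_j(v)\,dv-\sum_jw_j(1-F_j(0))\,u_j(0).
\end{equation}
Clip the thresholds to $[0,\bar v]$. This leaves the first sum unchanged. By induction on $i$ it makes every price nonnegative, so each $u_j(0)$ takes its least possible value, zero.

\emph{Quantities.} Fix the thresholds, the order of the offers, and the interval $(d_{j-1},d_j]$ in which each quantity lies. Then~\eqref{eq:vw} is linear in the quantities. Over the closure of the feasible set it is maximized at a vertex, where each quantity is an endpoint of its interval. Merge the offers at the same end of the same interval, keeping their least threshold. Give unused ends the threshold $\bar v$. The resulting allocation has the form~\eqref{eq:alloc} almost everywhere. Conversely, the quantities $q_{2j}$ and $q_{2j-1}+\epsilon$ realize any allocation of that form as $\epsilon\to0$.

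\emph{The recursion.} For given thresholds, let
\[
P(a,b)=\sum_{j:\,a\le2j<b}w_j\int_0^{\bar v}\Big[\max\big(\{q_a\}\cup\{q_i:a<i\le2j,\ \theta_i\le v\}\big)-q_a\Big]\phi_jf_j\,dv .
\]
The profit is $P(0,2k+1)$. Suppose that $c$ has the least threshold among the indices strictly between $a$ and $b$. The sizes with $2j<c$ contribute $P(a,c)$. For $2j\ge c$, the bracket equals $(q_c-q_a)\bone_{v\ge\theta_c}$ plus the bracket of $P(c,b)$. Hence
\[
P(a,b)=(q_c-q_a)\sum_{j:\,c\le2j<b}R_j(\theta_c)+P(a,c)+P(c,b).
\]
The last two terms involve disjoint sets of thresholds, constrained only to lie in $[\theta_c,\bar v]$. By induction, $H(a,b,p)$ is the maximum of $P(a,b)$ over thresholds in $[p,\bar v]$. This maximum exists because $P$ is continuous in the thresholds.

\emph{The gap.} Since $0\le v-\pi_j(v)\le v$ for $v\ge0$, there is $\delta\in(0,\bar v)$ such that every $\phi_j$ is negative on $[0,\delta)$. Replace each $\theta_i$ by $\max(\theta_i,\delta)$. This sets the allocation to zero on $[0,\delta)$ and changes nothing else, so profit does not fall.
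\end{proof}

For $k=1$, the recursion reads $H(0,3,0)=d_1\max_\theta R_1(\theta)$, and the odd offer is not needed. So the optimum is attained by selling the full size above a single ask. When $\pi_1$ is continuous, the ask is a root of $\phi_1$, because $\phi_1(0)<0\le\phi_1(\bar v)$. Together with the reflected side, this is the main theorem of~\cite{MMR}.

\paragraph{The cost of forbidding discounts.}
The IC AMMs of~\cite{MMR} charge a nondecreasing marginal price $p(q)\ge0$ for the $q$-th unit. Consider noise traders of $k$ equally likely discrete types, where type $j$ has size $r^j$ and estimate $r^{-j}$, with $r\ge e$. The offers $(r^j,1)$ earn a profit of $1$.

Under $p(\cdot)$, type $j$ buys the $q$-th unit only if $q\le r^j\le1/p(q)$. Let $q^*=\sup\{q\le r^k:qp(q)\le1\}$, so that $p(q)\le1/q^*$ for $q<q^*$. The $q$-th unit earns at most $p(q)\big(1+\log_r\frac1{qp(q)}\big)/k$, and this bound increases with $p(q)$ while $qp(q)\le1$. So profit is at most
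\[
\frac1k\int_0^{q^*}\frac{1+\log_r(q^*/q)}{q^*}\,dq=\frac{1+1/\ln r}{k}.
\]

\section{Limits of efficient optimization}\label{sec:hard}

One would like to strengthen Theorem~\ref{thm:opt} in two ways: to optimize exactly over all real prices, and to allow more crossings. We show that both problems are NP-hard, by reductions from the NP-complete problems \textsc{Subset Sum} and \textsc{Max Cut}~\cite{GJ}. In both reductions the quantities are $0,1,\dots,K$, and types carry positive weights, which can be normalized to probabilities.

\begin{theorem}\label{thm:weak}
With unrestricted prices, it is NP-hard to decide whether some menu attains a given expected profit. This holds even if $\pi\equiv0$ and $U=vx-\gamma x^2/2$, with only two values of $\gamma\ge0$.
\end{theorem}

\begin{proof}
Let $a_1,\dots,a_K$ be positive integers with sum $A$, and let $B>0$ be the target. Put $b_i=(K+1-i)A$ and $G=2(K+1)A$.

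For each level $i=K,\dots,1$, create two \emph{steep} types with demand curves $m(l)=z+G(i-l)$. The high type has $z=b_i+a_i$, and the low type has $z=b_i$. Let $T_i$ be the total weight of the levels above $i$. The high type gets weight $h_i=1+KGT_i$, and the low type gets weight $a_i(T_i+h_i)/b_i$. These are rationals of polynomial size.

Consider the product of $z$ and the weight of the steep types with $m(i)\ge z$. It equals $r_i:=(b_i+a_i)(T_i+h_i)$ at $z=b_i$ and at $z=b_i+a_i$. It is smaller at every other $z$. Indeed, lower levels have $m(i)<0$, higher levels have $G<m(i)\le KG$, and $KGT_i<r_i$.

The steep demand curves are parallel, so under any menu a higher curve buys weakly more. Let $z_l$ be the value $m(l)$ of the lowest steep type that buys at least $l$ units, if there is one. The lowest type that buys $x$ units weakly prefers them to the next smaller quantity bought by a steep type, or to the null offer if there is none. By induction, the price of $x$ units is at most $z_1+\dots+z_x$. So the steep types yield at most $\sum_ir_i$. Equality requires that $z_i\in\{b_i,b_i+a_i\}$ for all $i$, and that $K$ units cost $\sum_iz_i$. Conversely, for any such $z_i$, the prices $y(x)=z_1+\dots+z_x$ attain equality.

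Add a \emph{flat} type of weight one with constant demand $v=(B+\sum_ib_i)/K$. It pays at most $vK$, and pays that much only if $K$ units cost $vK$. So a total profit of $\sum_ir_i+vK$ requires a subset of the $a_i$ with sum $B$.

Conversely, given such a subset, let $z_i=b_i+a_i$ on it and $z_i=b_i$ elsewhere. The $z_i$ are nonincreasing and sum to $vK$, so $y(x)\ge vx$ for all $x$. The flat type therefore buys $K$ units, and the total is attained.
\end{proof}

\begin{theorem}\label{thm:strong}
Suppose that utilities are concave polynomials of degree at most three, so that any two demand curves cross at most twice. Then finding an optimal menu is NP-hard even when the admissible prices are all the integers in a range of size polynomial in $K$. This remains true when all data have numerators and denominators polynomial in $K$, and $\pi(t)$ lies between $0$ and the trader's estimate $U_t'(0)$.
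\end{theorem}

\begin{proof}
Let $E$ be the edge set of a graph on $\{1,\dots,K\}$. Put $A=4K^3$ and $D=2|E|+1$. Let $Q$ be a sufficiently large integer, polynomial in $K$, and define the base prices
\[
b(x)=3QKx-Qx^2+Ax^4 .
\]
For each vertex $i$, create a low type and a high type with utilities
\[
U_i(x)=b(x)-Ax^2(x-i)^2\quad\text{and}\quad U_i(x)+e_i(x),\qquad e_i(x)=1+\frac{(x-1)(x-i)^2}{i^2}.
\]
Both have the updated value $\pi_i=3QK-2Qi$. For each ordered pair $(i,j)$ of adjacent vertices, create an edge type of weight one with
\[
U_{ij}(x)=b(x)-A\big[(x-i)^2(x-j)^2-i^2j^2\big]-\frac{x}{2(j-i)},\qquad
\pi_{ij}=\frac{b(j)-b(i)-D-1}{j-i}.
\]
Every utility vanishes at zero, and the quartic terms cancel. Up to terms that do not depend on $Q$, every utility has second derivative $-2Q$ and $U'(0)=3QK$, and $\pi_{ij}=3QK-Q(i+j)$. So for large $Q$ the utilities are concave on $[0,K]$, and the updated values lie in the stated range. We admit all integer prices of absolute value at most $\max_{0\le x\le K}b(x)+1$.

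Call a menu \emph{binary} if it offers every quantity $i\ge1$ at a price $b(i)+z_i$ with $z_i\in\{0,1\}$.

\emph{The vertex types force a binary menu.} Fix $i$. Write $e=e_i$, $S(x)=U_i(x)-\pi_ix$, and $s=S(i)=Qi^2+Ai^4$. We have $e(0)=0$, $e(i)=1$, and $1\le e(x)\le K^3$ for $1\le x\le K$. Up to terms that do not depend on $Q$, $S(x)$ equals $Q(i^2-(x-i)^2)$. So for large $Q$,
\[
S(x)+e(x)\le s-1\qquad\text{for all quantities }x\ne i .
\]
Give the low type weight $1$ and the high type weight $s$. Under any menu, let $x,x'$ be their quantities and $u,u'$ their utilities. The profit from the pair is $S(x)-u+s[S(x')+e(x')-u']$, which equals
\[
s(s+1)-u-\big[s\,e(x)-S(x)\big]-s\big[s+1-S(x')-e(x')\big]-s\big[u'-e(x)\big].
\]
Here $u\ge0$, and all three brackets are nonnegative; for the last one, use $u'\ge u+e(x)$. The first bracket is at least $1$ unless $x\in\{0,i\}$. The second is at least $1$ unless $x'=i$. If $x\in\{0,i\}$ and $x'=i$, the third is the integer $b(i)+1-y_i-e(x)$, where $y_i$ is the price of $i$ units. So the pair always yields at most $s(s+1)$, and it yields at most $s(s+1)-1$ unless $i$ units are offered at $b(i)$ or $b(i)+1$.

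Under a binary menu the pair yields exactly $s(s+1)$. Quantities outside $\{0,i\}$ give both types negative utility, because $A>K^3$. The high type buys $i$ units, and the low type does so exactly when $z_i=0$.

The total profit from the edge types is polynomially bounded in absolute value over all admissible menus. Multiply all vertex weights by an integer exceeding twice this bound. Then every optimal menu is binary, and all binary menus earn the same amount from the vertex types.

\emph{The edge types count the cut.} Under a binary menu, type $(i,j)$ buys $i$ or $j$ units, because $A>K+1$. Its utility from $j$ minus its utility from $i$ is $z_i-z_j-1/2$. So it buys $j$ exactly when $z_i=1$ and $z_j=0$. By the choice of $\pi_{ij}$, it yields the profit
\[
b(i)-\pi_{ij}\,i+z_i+D\,z_i(1-z_j).
\]
Summing over ordered pairs gives a constant, plus $D$ times the number of edges cut by $z$, plus a term in $[0,2|E|]$. Since $D>2|E|$, an optimal menu defines a maximum cut.
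\end{proof}

\section{Conclusion and future directions}

The number of times that traders' demand curves cross governs the difficulty of optimal liquidity provision. With no crossings, Myersonian virtual values apply. With one crossing, profit still splits into local terms, now attached to the triangles of a triangulation, and the optimal AMM can be found for every belief and every update rule. With two crossings the problem is NP-hard even on a small grid.

Our results concern deterministic AMMs for one risky asset. We have not determined how much randomization can add. For private risk aversion with continuous prices and quantities, we obtain the optimum only as a limit over grids, and a differential form of~\eqref{eq:bellman} might give closed forms for particular distributions. It is also open how well the optimum can be approximated when demand curves cross a bounded number of times.

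\end{document}
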